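\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sX}{\mathscr X}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
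\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\otimeshat}{\mathbin{\widehat\otimes}}

\title[Zero-cycles and bad reduction of the Albanese variety]{Zero-cycles on surfaces over local fields\\ and bad reduction of the Albanese variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault and Wittenberg proved that the $\ell$-adic cycle class map for $0$-cycles on a surface over a local field is injective if the Albanese variety has potentially good reduction and the components of the special fiber satisfy the Tate conjecture. We allow the Albanese variety to have arbitrary reduction, and bound the kernel by an explicit finite group. Injectivity follows, unconditionally, for all abelian surfaces and all products of two pointed curves. Over a $p$-adic field, assuming the Tate conjecture, we determine exactly which groups occur as the kernel for a given Albanese variety. We also show that injectivity fails for an abelian threefold.
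\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an excellent henselian discrete valuation ring with quotient field $K$, uniformizer $\pi$ and finite residue field $k$ of characteristic $p$. Fix a prime $\ell\neq p$. For a smooth projective variety $X$ of dimension $n$ over $K$, we denote by $N(X)$ the kernel of the cycle class map
$$\psi_X:\CH_0(X)\otimeshat\Zl\longrightarrow H^{2n}(X,\Zl(n)).$$
It measures the failure of the Brauer group to detect $0$-cycles modulo $\ell$-divisible ones (see \cite[Remark~3.2]{EW}).

For curves over $p$-adic fields, $N(X)=0$ by Lichtenbaum's duality theorem \cite{Li}. For surfaces, Esnault and Wittenberg \cite[Theorem~A]{EW}, extending a theorem of Saito \cite{Sai} on surfaces of geometric genus zero, proved that $N(X)=0$ under two hypotheses. The components of the special fiber of a regular model must satisfy the Tate conjecture, and the Albanese variety must have potentially good reduction. Krishna and Rathore \cite{KR} have recently treated open and normal surfaces, keeping both hypotheses.

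The second hypothesis cannot simply be deleted, by an example of Parimala and Suresh \cite{PS} with $K=\Q_3$ and $\ell=2$. The problem of describing $N(X)$ without it is raised in \cite[\S3]{EW}. Partial results are due to Sato \cite{Sato} for semistable varieties with $H^2(X,\sO_X)=0$, to Yamazaki \cite{Ya} for products of Mumford curves, and to Gazaki \cite{Ga} for abelian varieties with split multiplicative reduction. This problem is the subject of the present paper.

Let $B$ be the Albanese variety of $X$, let $\sB$ be its N\'eron model, and put
$$\Lambda=\Hom_k(\Gm,\sB_k).$$
This is a lattice, whose rank $r$ is the dimension of the largest split torus in $\sB_k$. Let $F$ be the quotient field of the henselization $\sO_F$ of $R[t]$ at the prime ideal $(\pi)$. N\'eron models commute with the base change $R\to\sO_F$ (see \cite[7.2]{BLR}), so we have maps
$$A_0(X_F)\xrightarrow{\ \alb\ }B(F)=\sB(\sO_F)\longrightarrow\sB(k(t)),$$
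the second of which is onto. Let $\Lambda_X\subset\Lambda$ be the group of those $\lambda$ such that $\lambda(t)$ lies in the image of the composite map. It has finite index in $\Lambda$.

\begin{thmintro}[Theorem~\ref{th:bound}]\label{A}
Let $X$ be a surface over $K$. Assume that the components of the special fiber of a model of $X$ satisfy the Tate conjecture. Then $N(X)$ is a subquotient of $\Hom(\Lambda/\Lambda_X,\Ql/\Zl)$. In particular, if $\alb:A_0(X_F)\to B(F)$ is onto, then $\psi_X$ is injective, whatever the reduction of $B$.
\end{thmintro}

If $B$ has potentially good reduction, then $\Lambda=0$ and we recover \cite[Theorem~A]{EW}. The proof in \cite{EW} combines a theorem of Saito and Sato \cite{SS} with a weight argument, which shows that the cycle class map for $1$-cycles on the special fiber is onto. We use both ingredients. When $\Lambda\neq0$, that map has an infinite cokernel. We locate this cokernel between two lattices by evaluating cohomology classes of degree $3$ on $0$-cycles over $F$.

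For some surfaces, all the hypotheses can be checked.

\begin{thmintro}[Theorem~\ref{th:uncond}]\label{B}
The map $\psi_X$ is injective if $X$ is an abelian surface or a product of two curves with rational points. If $K$ is complete, it is also injective for a product of any number of curves which have rational points and whose Jacobians have split semi-abelian reduction.
\end{thmintro}

In the opposite direction, the bound of Theorem~\ref{A} is attained for every abelian variety over a $p$-adic field and for every group that it allows.

\begin{thmintro}[Theorem~\ref{th:real}]\label{C}
Let $K$ be a finite extension of $\Q_p$, let $B$ be an abelian variety over $K$, and let $G$ be a finite abelian $\ell$-group generated by $r$ elements, where $r$ is the rank of $\Lambda$. There is a surface $X$ over $K$, with a rational point and with Albanese variety $B$, such that $G$ embeds into $N(X)$.

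If the Tate conjecture holds for surfaces over $k$, then $N(X)\simeq G$ for this surface. In that case, the groups which occur as $N(X)$ for surfaces with Albanese variety $B$ are exactly the finite abelian $\ell$-groups generated by $r$ elements.
\end{thmintro}

Thus counterexamples to injectivity exist over every $p$-adic field, for every $\ell\neq p$ and for every $B$ with $\Lambda\neq0$. No hypothesis on $B$ alone that is weaker than $\Lambda=0$ can replace potentially good reduction. Our last result shows that Theorems~\ref{A} and~\ref{B} do not extend to abelian threefolds, and that the word ``split'' is needed in Theorem~\ref{B}.

\begin{thmintro}[Theorem~\ref{th:threefold}]\label{D}
Suppose that $p$ is odd and $\ell=2$. There is an elliptic curve $E$ over $K$, with nonsplit multiplicative reduction, such that $N(E^3)\neq0$.
\end{thmintro}

We do not consider the case $\ell=p$, and we do not remove the Tate conjecture from Theorem~\ref{A} or from the second part of Theorem~\ref{C}.

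\bigskip
\emph{Notation.}
Unless otherwise stated, curves and surfaces over $K$ are smooth, projective and geometrically connected. Surfaces over $k$ are smooth and projective. A \emph{model} of $X$ is a regular, projective, flat $R$-scheme with generic fiber $X$, whose reduced special fiber has simple normal crossings. We write $A_0$ for the degree $0$ part of $\CH_0$, and $-\otimeshat\Zl$ for $\ell$-adic completion. Cohomology is \'etale, and with $\ell$-adic coefficients it means the inverse limit of the groups with finite coefficients. The Kummer class of a unit $a$ is written $(a)$. We let $\chi\in H^1(K,\Zl)$ be the unramified character which sends Frobenius to $1$. Then $\beta=\chi\cup(\pi)$ generates $H^2(K,\Zl(1))\simeq\Zl$.

\section{A bound for the kernel of the cycle class map}\label{sec:bound}

Let $X$ be a surface over $K$. Let $\sX$ be a model of $X$, with special fiber $A$, and let $(A_i)_{i\in I}$ be the irreducible components of $A$.

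\begin{thm}\label{th:bound}
If the surfaces $A_i$ satisfy the Tate conjecture, then $N(X)$ is a subquotient of $\Hom(\Lambda/\Lambda_X,\Ql/\Zl)$.
\end{thm}

\begin{rmks}\label{rk}
(i) Models always exist. By Cossart and Piltant \cite[Theorem~1.1]{CP}, a projective flat $R$-scheme $\sX_0$ with generic fiber $X$ has a proper regular modification $\sX_1$ with the same generic fiber. By \cite{RG}, the blow-up $\sX_2$ of some ideal of $\sX_0$ cosupported on the special fiber dominates $\sX_1$. Principalize this ideal on $\sX_1$ and then resolve the special fiber, by blow-ups centered in the special fiber (see \cite[\S4]{CP} and \cite{CJS}). The result is projective over $\sX_1$ and maps to $\sX_2$. It is therefore projective over $\sX_2$, hence over $R$.

(ii) The Albanese map is onto over an algebraic closure of $F$. By a norm argument, its cokernel over $F$ is torsion. Hence $\Lambda/\Lambda_X$ is finite.

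(iii) One has $\Lambda_X=\Lambda$ if there is a morphism $C\to X$ from a curve with a rational point which induces an isomorphism of Albanese varieties. This applies to any surface fibered over a curve of arbitrary reduction, provided that the fibration has a section, that the base has a rational point, and that $B$ is the Jacobian of the base.
\end{rmks}

\subsection{One-cycles on the special fiber}

Let $M$ be the cokernel of the cycle class map $\CH_1(A)\otimes\Zl\to H^4_A(\sX,\Zl(2))$. The localization sequence gives a map $\partial:H^3(X,\Zl(2))\to M$. The first part of the next lemma is a dual form of \cite[Theorem~2.2]{EW}.

\begin{lem}\label{lem:M}
\textup{(i)} The group $N(X)$ is isomorphic to the cokernel of $\partial$.

\textup{(ii)} The $\Zl$-module $M$ is free of finite rank.

\textup{(iii)} Let $m$ be a power of $\ell$ and let $\xi\in H^3(X,\Zl(2))$. If $\xi$ vanishes modulo $m$ over the completion of $K(X)$ at each $A_i$, then $\partial\xi\in mM$.
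\end{lem}

\begin{proof}
Let $M_m$ be the cokernel of $\CH_1(A)\to H^4_A(\sX,\Z/m(2))$. These groups are finite and $M=\varprojlim M_m$. By \cite[Theorem~1.16]{SS}, the cycle class map $\CH_1(\sX)/m\to H^4(\sX,\Z/m(2))$ is bijective. The localization sequences for Chow groups and for cohomology then identify the kernel of $\CH_0(X)/m\to H^4(X,\Z/m(2))$ with the cokernel of $H^3(X,\Z/m(2))\to M_m$. Passing to the limit gives (i).

If $Z\subset A$ is closed of dimension $\leq1$, absolute purity shows that $H^4_Z(\sX,\Z/m(2))$ is generated by the classes of the curves in $Z$. Restriction to the generic points of $A$ therefore gives an injection
\begin{equation}\label{eq:inj}
M_m\hookrightarrow\bigoplus_{i\in I}H^2(k(A_i),\Z/m(1))=\bigoplus_{i\in I}\Br(k(A_i))[m].
\end{equation}
So the finitely generated module $M$ embeds into a Tate module, which proves (ii). The map $M/mM\to M_m$ is injective, because $H^4_A(\sX,\Zl(2))/m$ injects into $H^4_A(\sX,\Z/m(2))$. Finally, \eqref{eq:inj} sends the class of $\partial\xi$ to the family of residues of $\xi$ modulo $m$. This proves (iii).
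\end{proof}

\subsection{Classes attached to the Albanese variety}\label{ss:alb}

Let $T$ be the $\ell$-adic Tate module of $B$, let $T^*=\Hom(T,\Zl)=H^1(\bar X,\Zl)$, and set
$$P=H^2(K,T^*(2)).$$
The inertia invariants of $T$ form the Tate module of $\sB_k$. So each $\lambda\in\Lambda$ induces a Galois equivariant map $\Zl(1)\to T$. The identity component of $\sB_k$ is an extension of an abelian variety by the product of a torus and a unipotent group, and the abelian part has weight $-1$. It follows that $\Lambda\otimes\Zl$ is the module of all equivariant maps $\Zl(1)\to T$. For $y\in P$, define $\langle y,\lambda\rangle\in\Zl$ by $\lambda^*y=\langle y,\lambda\rangle\beta$. By local Tate duality, this pairing gives an isomorphism
\begin{equation}\label{eq:dual}
P/P_{\mathrm{tors}}\simeq\Hom(\Lambda,\Zl).
\end{equation}

Since $\mathrm{cd}_\ell(K)=2$, the Hochschild--Serre spectral sequence provides a map
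$$P\longrightarrow H^3(X,\Zl(2)),\qquad y\mapsto\xi_y.$$
Let $\kappa\in H^1(B,T)$ be the class of the tower of multiplications by the powers of $\ell$. Its value at a point $b$ is the Kummer class $\kappa(b)$, which is additive in $b$. If $\phi:X\to B$ is an Albanese morphism, then $\phi^*\kappa$ maps to the identity in $H^0(K,T^*\otimes T)$. The spectral sequence is multiplicative, so with a suitable sign convention we have
\begin{equation}\label{eq:xi}
\xi_y=y\cup\phi^*\kappa.
\end{equation}

The following lemma is what the weight argument of \cite[\S3]{EW} gives when nothing is assumed about $B$.

\begin{lem}\label{lem:weights}
If the $A_i$ satisfy the Tate conjecture, the map $P\to M$, $y\mapsto\partial\xi_y$, has finite cokernel.
\end{lem}

\begin{proof}
By duality \cite[Propositions~2.5 and~2.6]{EW}, the space $\Hom(M,\Ql)$ is the orthogonal of $\CH_1(A)$ in $H^3(A,\Ql(1))$, and the transpose of our map is the specialization map to $H^0(K,H^3(\bar X,\Ql(1)))$. Let $\tau\in\Hom(M,\Ql)$ specialize to $0$. We must show that $\tau=0$.

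Let $\sX^\nr$ be the base change of $\sX$ to the strict henselization of $R$. The sequence
$$H^3_{\bar A}(\sX^\nr,\Ql(1))\longrightarrow H^3(\bar A,\Ql(1))\longrightarrow H^3(\bar X,\Ql(1))$$
is exact, by \cite[Satz~2.13]{RZ} and \cite[Lemma~3.4]{EW}. Its first term is dual to $H^3(\bar A,\Ql(2))$, so it has positive weights. The image of $\tau$ in the middle term is fixed by Frobenius, and must therefore vanish. Thus $\tau\in H^1(k,H^2(\bar A,\Ql(1)))$.

The Tate conjecture for $A_i$ implies that curves span $H^2(A_i,\Ql(1))$, and that $1$ is not a multiple root of the minimal polynomial of Frobenius on $H^2(\bar A_i,\Ql(1))$ (see \cite[\S3.4]{EW}). By the first fact and Poincar\'e duality, $\tau$ vanishes on every $A_i$. By the second fact and \cite[Lemma~3.6]{EW}, the space $H^1(k,H^2(\bar A,\Ql(1)))$ injects into $\bigoplus_iH^1(k,H^2(\bar A_i,\Ql(1)))$. Hence $\tau=0$.
\end{proof}

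\subsection{Evaluation on zero-cycles over $F$}

Taking the residue at $\pi$ and then the residue at $t=0$ defines a map
$$\rho:H^3(F,\Zl(2))\longrightarrow H^2(k(t),\Zl(1))\longrightarrow H^1(k,\Zl)=\Zl,$$
and similarly with finite coefficients. We fix its sign by $\rho(\beta\cup(t))=1$. For $\xi\in H^3(X,\Zl(2))$ and a $0$-cycle $c=\sum n_x[x]$ on $X_F$, put $\xi(c)=\sum n_x\mathrm{Cores}_{F(x)/F}\,\xi(x)$.

\begin{lem}\label{lem:eval}
For every $0$-cycle $c$ on $X_F$, there is a linear form $e_c:M\to\Zl$ such that $e_c(\partial\xi)=\rho(\xi(c))$ for all $\xi\in H^3(X,\Zl(2))$.
\end{lem}

\begin{proof}
We may assume that $c$ is a closed point $x$. Let $\sO'$ be the valuation ring of $F(x)$ and let $s$ be its closed point. Then $x$ extends to a morphism $\Spec(\sO')\to\sX$, under which the inverse image of $A$ is $s$. Consider the composite
$$H^4_A(\sX,\Zl(2))\to H^4_s(\Spec(\sO'),\Zl(2))=H^2(k(s),\Zl(1))\to H^2(k(t),\Zl(1))\to\Zl$$
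of pull-back, corestriction and the residue at $t=0$. Residues commute with corestriction, so up to sign this sends the boundary of $\xi$ to $\rho(\xi(c))$. A curve in $A$ is a Cartier divisor on some $A_i$. Its class in $H^4_A(\sX,\Zl(2))$ therefore vanishes locally for the Zariski topology of $\sX$. As $\sO'$ is local, the composite kills this class, and so it factors through $M$.
\end{proof}

\begin{lem}\label{lem:slope}
Let $y\in P$ and $\lambda\in\Lambda$. Let $b\in B(F)$ reduce to $\lambda(t)$.

\textup{(i)} We have $y\cup\kappa(b)=\langle y,\lambda\rangle\,\beta\cup(t)$ in $H^3(F,\Zl(2))$.

\textup{(ii)} If $b=\alb(c)$ for a $0$-cycle $c$ of degree $0$ on $X_F$, then $e_c(\partial\xi_y)=\langle y,\lambda\rangle$.
\end{lem}

\begin{proof}
Let $m$ be a power of $\ell$. Multiplication by $m$ is \'etale on $\sB$. So the restriction of $\lambda$ to $\mu_m$ lifts uniquely to a homomorphism $\mu_m\to\sB[m]$ over $R$. Likewise, the point $\lambda(t^{1/m})$ lifts uniquely to a point $b'\in\sB(\sO_F[t^{1/m}])$ with $mb'=b$. By uniqueness, $b'$ is a $\mu_m$-equivariant map from the torsor of $m$th roots of $t$ to the torsor of $m$-division points of $b$. Hence $\kappa(b)=\lambda_*(t)$, which proves (i).

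Choose a finite extension $K'/K$ with $X(K')\neq\varnothing$, and a finite extension of $F$ containing $K'$ over which $c$ is a combination of rational points. Over that extension, \eqref{eq:xi} and the additivity of $\kappa$ show that $\xi_y(c)=y\cup\kappa(b)$. Over $F$, the difference of these two classes is therefore torsion, so it is killed by $\rho$. Now (ii) follows from (i).
\end{proof}

\subsection{Proof of Theorem~\ref{th:bound}}

By Lemma~\ref{lem:weights} and \eqref{eq:dual}, the transpose of $P\to M$ is an injection $\Hom(M,\Zl)\hookrightarrow\Lambda\otimes\Zl$. By Lemma~\ref{lem:slope}~(ii), its image contains $\Lambda_X\otimes\Zl$, which has finite index. Since $M$ is free, dualizing gives inclusions
$$\Hom(\Lambda,\Zl)\subset M\subset\Hom(\Lambda_X,\Zl),$$
in which the first term is the image of $P$. The quotient of the third term by the first is $\Hom(\Lambda/\Lambda_X,\Ql/\Zl)$. By Lemma~\ref{lem:M}~(i), the group $N(X)$ is a quotient of $M/\Hom(\Lambda,\Zl)$. The theorem follows.\qed

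\section{Abelian surfaces and products of curves}

\begin{thm}\label{th:uncond}
The map $\psi_X$ is injective in each of the following cases:
\begin{enumerate}
\item $X$ is an abelian surface;
\item $X=C_1\times C_2$, where the curves $C_i$ have rational points;
\item $K$ is complete and $X=C_1\times\dots\times C_n$, where the curves $C_i$ have rational points and their Jacobians have split semi-abelian reduction.
\end{enumerate}
\end{thm}

Any product of curves over a complete $K$ satisfies (3) after a finite extension of $K$.

\subsection{The Tate conjecture for the special fiber}

\begin{lem}\label{lem:tate}
Let $X$ be a surface which is dominated by a product of two curves over some finite extension of $K$. Then the components of the special fiber of any model of $X$ satisfy the Tate conjecture.
\end{lem}

\begin{proof}
Enlarge the extension, call it $K'$, so that the two curves $C_1$ and $C_2$ have regular semistable models. The product of these models is regular except at finitely many ordinary double points. Blowing these up gives a regular proper scheme $\mathscr Y$. Each component of its special fiber is geometrically a quadric or birational to a product of curves.

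The valuation of $K(X)$ defined by a component $A_i$ extends to a discrete valuation $v$ of $K'(C_1\times C_2)$, whose residue field $k(v)$ is finite over $k(A_i)$. If the center of $v$ on $\mathscr Y$ is not a divisor, then $k(v)$ is ruled, by Abhyankar's theorem \cite[Proposition~3]{Ab}. In all cases, $A_i$ is dominated by a product of curves over a finite field. The Tate conjecture holds for such products \cite{Ta66}, and it descends along dominant rational maps \cite[Theorem~5.2]{Ta94}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:uncond}}

Over an algebraic closure, an abelian surface is dominated by the square of any smooth ample curve on it. So Lemma~\ref{lem:tate} applies in cases (1) and (2). In both cases $\alb:A_0(X_F)\to B(F)$ is onto, and Theorem~\ref{th:bound} gives $N(X)=0$.

We deduce (3) from (2) by a computation with symbols, following the method of Raskind and Spiess \cite{RS}. The endomorphisms of $X$ which contract one factor to its base point are commuting idempotents. They decompose $\psi_X$ into summands indexed by the subsets $S\subset\{1,\dots,n\}$. The summands with $|S|\leq2$ are injective by (2). The summand of $\CH_0(X)$ indexed by $S$ is generated by norms of exterior products of elements $a_i\in J_i(L)$, $i\in S$, where $J_i$ is the Jacobian of $C_i$ and $L/K$ is finite. It thus suffices to show that a product $a_1\times a_2\times a_3$ over $L$ is divisible by every power $m$ of $\ell$.

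Let $\varpi$ be a uniformizer of $L$. Let $J_i^0(L)$ be the group of points which reduce to the identity component of the N\'eron model. By uniformization \cite{BL}, the group $J_i(L)$ is generated by $J_i^0(L)$ and by the points $\lambda(\varpi)$, where $\lambda$ is a cocharacter of the split torus in the Raynaud extension. The projection formula gives two relations.

First, suppose that $a_1\in J_1^0(L)$ and $a_2\in J_2^0(L)$. Then $a_1$ becomes divisible by $m$ over an unramified extension, and $a_2$ is a norm from that extension by Lang's theorem. So $a_1\times a_2\equiv0$ modulo $m$.

Second, $-\varpi$ is a norm from $L(\varpi^{1/m})$. So $\lambda_1(\varpi)\times\lambda_2(\varpi)\equiv\lambda_1(\varpi)\times\lambda_2(-1)$ modulo $m$, and $\lambda_2(-1)\in J_2^0(L)$.

By the second relation, we may assume that at least two of the three points $a_i$ lie in $J_i^0(L)$. The first relation then concludes the proof.\qed

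\section{Surfaces with prescribed Albanese variety and prescribed kernel}

In this section, $K$ is a finite extension of $\Q_p$ and $B$ is any abelian variety over $K$. We keep the notation $\Lambda$, $r$, $P$, $\kappa$ attached to $B$.

\begin{thm}\label{th:real}
Let $\Lambda'\subset\Lambda$ be a subgroup whose index is a power of $\ell$. There is a surface $X$ over $K$ with Albanese variety $B$ such that $X(K)\neq\varnothing$, $\Lambda_X\supset\Lambda'$, and $\Hom(\Lambda/\Lambda',\Ql/\Zl)$ is a subquotient of $N(X)$.
\end{thm}

This implies Theorem~\ref{C}. Indeed, $N(X)$ is finite by \cite[Theorem~2.2]{EW}, so each of its subquotients is isomorphic to a subgroup. Under the Tate conjecture, Theorem~\ref{th:bound} shows that $N(X)$ has order at most $[\Lambda:\Lambda']$. It also shows that the kernel is generated by $r$ elements for any surface with Albanese variety $B$.

We shall obtain $X$ as a cover of degree $d$ of an auxiliary surface. Away from a few curves, the cover locally splits a division algebra, and this makes $M$ large. Its restriction to certain other curves is prescribed, and this keeps the image of $\partial$ small. The device of splitting a central simple algebra by a determinantal equation goes back to M.~Artin (see \cite{dJ}).

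Fix a power $m>1$ of $\ell$ which kills $\Lambda/\Lambda'$, and let
$$P'=\{y\in P:\langle y,\Lambda'\rangle\subset m\Zl\}.$$
Let $\Omega$ be an extension of $K$. We call an $\Omega$-point of a variety over $B$ \emph{null} if its image $b\in B(\Omega)$ satisfies $y\cup\kappa(b)=0$ in $H^3(\Omega,\Z/m(2))$ for all $y\in P'$. Only finitely many classes are involved in this condition. A point which lies over a closed point of $B$ is null, since $p$-adic fields have cohomological dimension $2$.

We say that an $F$-point of a variety over $B$ has \emph{slope} $\lambda$ if its image in $B(F)$ reduces to $\lambda(t)$. This is an open condition for the valuation topology. An $F$-point of nonzero slope on a curve maps to the generic point of that curve.

\subsection{A division algebra}

By a \emph{complete extension} of $K$ we mean a field containing $K$ which is complete for an absolute value extending that of $K$.

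\begin{lem}\label{lem:split}
There is a power $d>1$ of $\ell$ with the following property. Let $\Delta=(\chi,\pi)$ be the cyclic algebra of degree $d$ over $K$. If a complete extension $\Omega$ of $K$ splits $\Delta$, then every $b\in B(\Omega)$ is null.
\end{lem}

\begin{proof}
Let $K'/K$ be a finite Galois extension over which $B$ has split semi-abelian reduction. Let $G$ be the Raynaud extension of $B_{K'}$. It is an extension of an abelian variety $B_0$ with good reduction by a split torus. For every complete extension $\Omega'$ of $K'$, the uniformization map $G(\Omega')\to B(\Omega')$ is onto (see \cite[\S1]{BL}).

The representation $V_\ell G$ is unramified. By weights, it is the direct sum of $V_\ell B_0$ and of copies of $\Ql(1)$, and $H^2(K',(V_\ell B_0)^*(2))=0$. Hence the map
$$\Hom_{\mathrm{Gal}(\bar K/K')}(T_\ell G,\Zl(1))\longrightarrow H^2(K',(T_\ell G)^*(2)),\qquad u\mapsto\beta\cup u,$$
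has finite cokernel. Let $e_1$ be its exponent and let $e$ be the $\ell$-part of $e_1[K':K]$.

Let $y\in P$ and $b\in B(\Omega)$. Over a compositum $\Omega'=\Omega K'$, the class $\kappa(b)$ comes from $H^1(\Omega',T_\ell G)$. So $e_1y\cup\kappa(b)$ lies in $\beta\cup H^1(\Omega',\Zl(1))$. By corestriction,
$$e\,y\cup\kappa(b)\in\beta\cup H^1(\Omega,\Zl(1)).$$
Take $d=em$. If $\Omega$ splits $\Delta$, then $e\,y\cup\kappa(b)$ vanishes modulo $d$. The map $H^3(\Omega,\Z/m(2))\to H^3(\Omega,\Z/d(2))$ induced by multiplication by $e$ is injective, by the Merkurjev--Suslin theorem \cite{MS}. Hence $y\cup\kappa(b)$ vanishes modulo $m$.
\end{proof}

We fix $d$ and $\Delta$ as in this lemma.

\subsection{An auxiliary surface}

Let $\lambda_1,\dots,\lambda_r$ be a basis of $\Lambda$ and let $\lambda'_1,\dots,\lambda'_r$ be a basis of $\Lambda'$.

\begin{lem}\label{lem:Y}
There exist a surface $Y$, a morphism $Y\to B$ which induces an isomorphism of Albanese varieties, and pairwise disjoint curves $C_0,\dots,C_r,D_0,\dots,D_r$ on $Y$, such that:
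\begin{enumerate}
\item the $C_j$ are linearly equivalent, and $C_j$ has an $F$-point $x_j$ of slope $\lambda_j$ for $j\geq1$;
\item the generic point of each $D_j$ is null, and $D_j$ has an $F$-point of slope $\lambda'_j$ for $j\geq1$;
\item $D_0$ is isomorphic to $\P^1_K$ and maps to $0\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $F$ is a filtered union of function fields of curves over $K$. So for each $\lambda\in\Lambda$, a lift of $\lambda(t)$ to $B(F)$ factors through a curve over $B$, which then has an $F$-point of slope $\lambda$. If $\lambda\in\Lambda'$, this lift is null by Lemma~\ref{lem:slope}~(i). After enlarging the function field inside $F$, we may then assume that the generic point of the curve is null. Let $C'_j$ and $D_j$ be the curves so obtained from $\lambda_j$ and $\lambda'_j$. Let $D_0=\P^1_K$, mapping to $0$.

Embed the disjoint union of these $2r+1$ curves into $B\times\P^N$, over $B$, with $N\geq3$. By \cite[Theorem~7]{AK}, it lies on a smooth surface $Y_0$ which is a complete intersection of ample divisors. The Albanese variety of $Y_0$ is $B$, by the Lefschetz theorem. Choose a reduced very ample divisor $H$ on $Y_0$ which contains all of these curves. Blow up the base locus of a general pencil through $H$. We obtain a surface $Y$ and a fibration $Y\to\P^1$ with $H$ as one of its fibers. The fibration is smooth at the generic point of each $C'_j$. By the implicit function theorem over the henselian field $F$, every fiber over a $K$-point close enough to the image of $H$ has $F$-points of slopes $\lambda_1,\dots,\lambda_r$. We take for $C_0,\dots,C_r$ distinct smooth fibers of this kind, other than $H$.
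\end{proof}

Cup-product gives a perfect pairing $H^3(C_j,\Z/d(2))\times H^1(C_j,\Z/d)\to\Z/d$ (see \cite[Proposition~2.5]{EW}). For $j\geq1$, define $\gamma_j\in H^1(C_j,\Z/d)$ by
\begin{equation}\label{eq:gamma}
\xi\cup\gamma_j=\rho(\xi(x_j))\qquad\text{for all }\xi\in H^3(C_j,\Z/d(2)).
\end{equation}
Put $\gamma_0=0$. For $0\leq j\leq r$, let $L_j$ be the cyclic \'etale $K(C_j)$-algebra of degree $d$ defined by $\chi+\gamma_j$.

\begin{lem}\label{lem:embed}
The algebra $L_j$ embeds into $\Delta\otimes_KK(C_j)$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:gamma} vanishes on classes supported at a closed point. By local duality, $\gamma_j$ vanishes at every closed point of $C_j$. The same is then true of the class $(\gamma_j,\pi)\in\Br(C_j)$, which is therefore zero by Lichtenbaum's theorem \cite{Li}. So $\Delta\otimes_KK(C_j)$ is isomorphic to the cyclic algebra $(\chi+\gamma_j,\pi)$, which contains $L_j$.
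\end{proof}

\subsection{Smoothing a determinantal cover}

\begin{prop}\label{prop:X}
There is a smooth ample divisor $X\subset Y\times\P^1$, with Albanese variety $B$, such that:
\begin{enumerate}
\item the projection $f:X\to Y$ has degree $d$, and for each $j$ the map $f^{-1}(C_j)\to C_j$ is finite with generic fiber $\Spec(L_j)$;
\item every point of $X$ with values in a complete extension of $K$ is null;
\item $X(K)\neq\varnothing$ and $\Lambda_X\supset\Lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C=\bigcup C_j$ and $D=\bigcup D_j$. Let $g$ and $h$ be the canonical sections of $\sO_Y(C)$ and $\sO_Y(D)$. Using Lemma~\ref{lem:embed}, let $\sA\subset\Delta\otimes\sO_C$ be the subsheaf of those sections which generically lie in $\prod L_j$. It is a commutative $\sO_C$-algebra, locally free of rank $d$. Let $\sL$ be a sufficiently high power of an ample line bundle on $Y$.

\smallskip
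\emph{The determinantal divisor.}
The pull-back of $\sL$ to $\Spec(\sA)$ is very ample. So two general sections $\theta_0,\theta_1\in H^0(C,\sA\otimes\sL)$ have no common zero on $\Spec(\sA)$, and their ratio generates each $L_j$ over $K(C_j)$. Lift them to $\Delta\otimes H^0(Y,\sL)$ and put $\theta=z_0\theta_0+z_1\theta_1$, where $z_0,z_1$ are the coordinates of $\P^1$. The reduced norm $\Nrd(\theta)$ is a section of $\sL^d\boxtimes\sO(d)$. On $C\times\P^1$ it coincides with the norm from $\sA$. Its zero scheme $C''\subset C\times\P^1$ is therefore finite over $C$, with generic fibers $\Spec(L_j)$. In particular, $C''$ is reduced.

At a point of $(Y\setminus C)\times\P^1$, changing the lifts changes the value of $\theta$ arbitrarily, since $\sL(-C)$ is globally generated. Matrices of corank $\geq2$ have codimension $4$, while $Y\times\P^1$ has dimension $3$. So for general lifts, $\theta$ has corank $\leq1$ on $(Y\setminus C)\times\P^1$, and $\Nrd(\theta)$ does not vanish identically on any $D_j\times\P^1$. We fix such lifts. At the generic points of $C''$ the corank is also $1$, because $\Nrd(\theta)$ has a simple zero there.

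Let $Z$ be the zero scheme of $s_0=h\,\Nrd(\theta)$. We claim that every point of $Z$ with values in a complete extension $\Omega$ is null. This is clear if the point lies over a closed point of $Y$ or over $D$. Otherwise, $\Delta\otimes\Omega$ contains an element of corank $1$. It is then split, and Lemma~\ref{lem:split} applies.

\smallskip
\emph{The smoothing.}
For $u\in H^0(Y\times\P^1,\sL^d(D-C)\boxtimes\sO(d))$, let $X_u$ be the zero scheme of $s_0+gu$. Since $C\cap D=\varnothing$, it meets $C\times\P^1$ along $C''$. So it satisfies (1).

For general $u$, the divisor $X_u$ is smooth. Away from $C\times\P^1$, this is Bertini's theorem. At the smooth points of $C''$, it holds for all $u$. At each of the finitely many singular points of $C''$, the differential $ds_0+u\,dg$ is nonzero for general $u$. A smooth $X_u$ is geometrically connected with Albanese variety $B$, by the Lefschetz theorem. There are such $u$ arbitrarily close to $0$ for the $p$-adic topology. It remains to check (2) and (3) when $u$ is small.

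Let $W$ be the Berkovich analytification of $Y\times\P^1$. Let $U\subset W$ be the set of points $w$ such that the associated point with values in the completed residue field $\mathscr H(w)$ is null. A cohomology class which vanishes over $\mathscr H(w)$ vanishes on a neighbourhood of $w$ (see \cite[Proposition~4.2.4]{Be}). So $W\setminus U$ is closed, hence compact. By the claim above, $s_0$ has no zero on $W\setminus U$. The same is then true of $s_0+gu$ for small $u$. This proves (2).

The divisor $Z$ is smooth at the points of $D\times\P^1$ where $\Nrd(\theta)\neq0$. So it has a smooth $K$-point over $0\in B$, and a smooth $F$-point of slope $\lambda'_j$ for each $j\geq1$. For small $u$, the implicit function theorem gives nearby points on $X_u$. We obtain a $K$-point $o$ whose image in $B$ reduces to $0$, and $F$-points $x'_j$ of slopes $\lambda'_j$. The cycles $[x'_j]-[o]$ prove (3).
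\end{proof}

\subsection{Proof of Theorem~\ref{th:real}}

Let $X$ be as in Proposition~\ref{prop:X}. Choose a model of $X$ and use the notation of \S\ref{sec:bound}. For $j\geq1$, the map $f$ is finite \'etale over the image of $x_j$. Let $c_j=f^*x_j$, a $0$-cycle of degree $d$ on $X_F$. Define
$$\Psi:M\longrightarrow\Hom(\Lambda,\Ql),\qquad\Psi(\mu)(\lambda_j)=\frac1d\,e_{c_j}(\mu).$$
By \eqref{eq:xi} and Lemma~\ref{lem:slope}~(i), we have
\begin{equation}\label{eq:Psi}
\Psi(\partial\xi_y)=\langle y,-\rangle\qquad\text{for all }y\in P.
\end{equation}

We first show that $\Psi$ maps the image of $\partial$ into $\Hom(\Lambda,\Zl)$. Let $\iota_j:C_j\to Y$ be the inclusion. The pull-back to $X$ of the Gysin image $\iota_{j*}(\chi+\gamma_j)$ comes from $H^3_{f^{-1}(C_j)}(X,\Z/d(1))$. By purity, this group injects into $H^1(L_j,\Z/d)$. Our class maps to the restriction of $\chi+\gamma_j$ to $L_j$, which is zero. Now $C_j$ and $C_0$ are linearly equivalent, so
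$$\iota_{j*}\gamma_j=\iota_{j*}(\chi+\gamma_j)-\iota_{0*}(\chi+\gamma_0).$$
Therefore $f^*\iota_{j*}\gamma_j=0$ in $H^3(X,\Z/d(1))$. For any $\xi\in H^3(X,\Zl(2))$, formula \eqref{eq:gamma} and the projection formula give, modulo $d$,
$$e_{c_j}(\partial\xi)=\rho\big((f_*\xi)(x_j)\big)\equiv f_*\xi\cup\iota_{j*}\gamma_j=\xi\cup f^*\iota_{j*}\gamma_j=0.$$
This proves our assertion. By Lemma~\ref{lem:M}~(i), the map $\Psi$ thus induces a homomorphism
$$\bar\Psi:N(X)\longrightarrow\Hom(\Lambda,\Ql/\Zl).$$

By \eqref{eq:dual}, every character of $\Lambda/\Lambda'$ is the class of $\frac1m\langle y,-\rangle$ for some $y\in P'$. By Proposition~\ref{prop:X}~(2) and Lemma~\ref{lem:M}~(iii), we can write $\partial\xi_y=m\mu$ with $\mu\in M$. Then $\Psi(\mu)=\frac1m\langle y,-\rangle$, by \eqref{eq:Psi}. So the image of $\bar\Psi$ contains $\Hom(\Lambda/\Lambda',\Ql/\Zl)$, and the theorem is proved.\qed

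\section{An abelian threefold}

Suppose that $p$ is odd and $\ell=2$. Let $a\in R^*$ be a nonsquare. Let $E$ be the elliptic curve
$$y^2=x(x-\pi)(x+a),$$
with origin $o$, and let $q=(0,0)\in E(K)$.

\begin{thm}\label{th:threefold}
The $0$-cycle $z=([q]-[o])\times([q]-[o])\times([q]-[o])$ on $E^3$ has trivial class in $H^6(E^3,\Z_2(3))$, but it is not divisible by $2$ in $\CH_0(E^3)$.
\end{thm}

Here $\Lambda=0$, and the Albanese map is onto over every field. As in the examples of \cite{EW}, we detect $z$ by intersecting with part of a special fiber.

\begin{proof}
The class of $[q]-[o]$ lies in the first step of the Hochschild--Serre filtration. So the class of $z$ lies in the third step, which is zero because $\mathrm{cd}_2(K)=2$.

The curve $E$ has nonsplit reduction of type $\mathrm I_2$. The special fiber of its minimal regular model $\sE$ has two components, which meet in one closed point of degree $2$. The points $o$ and $q$ specialize to different components. The special fiber of $\sE^3$ thus has eight components, and a closed point of odd degree over $k$ lies on only one of them. Let $S$ be the component through the origin. For a closed point $x\in E^3$, let $\varepsilon(x)\in\Z/2$ be the class of $[K(x):K]$ if $x$ specializes to a point of $S$, and let $\varepsilon(x)=0$ otherwise. Extend $\varepsilon$ to $0$-cycles by linearity. Then $\varepsilon(z)=1$. So it suffices to show that $\varepsilon$ respects rational equivalence.

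Let $C$ be the normalization of an integral curve in $E^3$, and let $\varphi$ be a nonzero rational function on $C$. Choose a regular proper flat $R$-scheme $\sC$ with generic fiber $C$ and with a morphism to $\sE^3$ extending the given one. Write its special fiber as $V+V'$, where $V$ collects, with their multiplicities, the components which map into $S$. Near a closed point of odd degree, the special fiber equals $V$ if that point maps to $S$, and it equals $V'$ otherwise. Count intersection numbers with degrees over $k$. Then $V\cdot\overline{\{x\}}$ is congruent modulo $2$ to the value of $\varepsilon$ on the push-forward of $x$, for each closed point $x\in C$. Moreover, $V$ and $V'$ meet only at points of even degree. Since $(V+V')\cdot\Gamma=0$ for every component $\Gamma$ of the special fiber, it follows that $V\cdot\Gamma$ is even. Hence
$$\varepsilon(\mathrm{div}_C\,\varphi)\equiv V\cdot\mathrm{div}_{\sC}\,\varphi=0\pmod2.\qedhere$$
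\end{proof}

\end{document}
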